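\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,stmaryrd,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\abs}[1]{\left| #1 \right|}

\DeclareMathOperator{\ded}{ded}
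\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the Krull dimension of Banach rings and perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a commutative Banach ring has a prime ideal which is not closed, then every chain of sets of real numbers is isomorphic to a chain of its prime ideals. It follows that a perfectoid Tate ring has Krull dimension greater than the continuum unless it is a finite product of fields. We also answer a question of Heitmann, and prove a conjecture of Garzella, by computing the Krull dimension of the completed absolute integral closure of every noetherian local domain of dimension at least two.
\end{abstract}

\maketitle

Adic completion never increases the Krull dimension of a noetherian ring, but its effect on other rings can be drastic. Arnold \cite{arnold} found that $R\llbracket X \rrbracket$ is infinite-dimensional unless $R$ satisfies a finiteness condition called SFT, and Toan--Kang \cite{toan-kang} produced chains of $2^{\aleph_1}$ primes when $R$ is a non-SFT domain. In $p$-adic geometry, Lang--Ludwig \cite{lang-ludwig} showed that Fontaine's ring $\Ainf$ is infinite-dimensional, and uncountable chains were then constructed in $\Ainf$ by Du \cite{du} and in perfectoid Tate algebras by Garzella \cite{garzella}. These arguments depend on series expansions of the elements of the ring. They leave open the case of a general perfectoid ring, and in particular that of $\widehat{R^+}$, the $p$-adic completion of the absolute integral closure of a complete noetherian local domain $R$ of mixed characteristic. Heitmann \cite{heitmann} asked for the dimension of this ring, and Garzella \cite[\S 5.3]{garzella} conjectured that it is uncountable (one must exclude $\dim R = 1$).

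We prove that in any commutative Banach ring, archimedean or not, a single prime ideal which is not closed forces every chain of sets of real numbers to occur, up to isomorphism, as a chain of primes (Theorem~\ref{T:universal}); moreover, all primes are closed if and only if the non-open primes form a noetherian space (Theorem~\ref{T:dichotomy}). The resulting lower bound on the dimension is the cardinal $\ded(2^{\aleph_0})$. It is always greater than $2^{\aleph_0}$, and it is the exact value for rings of cardinality $2^{\aleph_0}$. The bound applies to every perfectoid Tate ring other than a finite product of fields (Theorem~\ref{T:perfectoid}), to $\Ainf$ (Theorem~\ref{T:witt}), and to $R \llbracket X \rrbracket$ unless both $R$ and $R \llbracket X \rrbracket$ are SFT (Corollary~\ref{C:power series}). For Heitmann's question a further construction is needed, as the answer depends on the size of the residue field: when $\dim R \geq 2$, the dimension of $\widehat{R^+}$ is $\ded(\# R)$, the largest value which its cardinality allows (Theorem~\ref{T:plus}).

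\section{Chains of prime ideals}

All rings are commutative and unital. We write $\NN$ for the set of positive integers, $\# S$ for the cardinality of a set $S$, and $\frakc$ for $2^{\aleph_0}$.

\begin{defn}
A \emph{chain} is a collection of sets totally ordered by inclusion. The \emph{length} of a finite chain is one less than its cardinality, and the length of an infinite chain is its cardinality. As in \cite{lmo}, we let $\dim A$ be the supremum, as a cardinal, of the lengths of the chains of prime ideals of a ring $A$.

For an infinite cardinal $\kappa$, let $\ded \kappa$ be the supremum of the cardinalities of the chains of subsets of $\kappa$. Call a set of prime ideals of $A$ \emph{$\kappa$-universal} if every chain of subsets of $\kappa$ is order-isomorphic to a chain contained in it. If $\Spec A$ is $\kappa$-universal, then $\dim A \geq \ded \kappa$, and equality holds if in addition $\# A \leq \kappa$.
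\end{defn}

\begin{remark} \label{R:ded}
It is well known that $\kappa < \ded \kappa \leq 2^\kappa$ (see \cite{lmo}). Indeed, let $\mu$ be the least cardinal with $2^\mu > \kappa$, and order $\{0,1\}^\mu$ lexicographically. The set $E$ of eventually zero sequences has cardinality at most $\kappa$, and the sets $\{e \in E: e \leq x\}$ for $x \in \{0,1\}^\mu$ form a chain of cardinality $2^\mu$.

For $\kappa = \frakc$ we have $\mu \geq \aleph_1$, so a $\frakc$-universal set contains a chain whose cardinality is greater than $\frakc$ and at least $2^{\aleph_1}$. The second property does not imply the first: under Martin's axiom and the negation of the continuum hypothesis, $2^{\aleph_1} = \frakc$ whereas $\ded \frakc = 2^{\frakc}$.
\end{remark}

Universality can be established by exhibiting finite chains only.

\begin{defn}
A family $(g_\alpha)_{\alpha \in \Lambda}$ of elements of a ring $A$ is \emph{independent} if for every $m \in \NN$ and every sequence $\alpha_1,\dots,\alpha_m$ of distinct indices, there are primes $P_0 \subseteq \cdots \subseteq P_m$ of $A$ such that $g_{\alpha_i} \in P_j$ if and only if $i \leq j$.
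\end{defn}

\begin{lemma} \label{L:compactness}
If $A$ contains an independent family indexed by an infinite set $\Lambda$, then $\Spec A$ is $(\#\Lambda)$-universal.
\end{lemma}
\begin{proof}
Identify $\Spec A$ with a subset of $\{0,1\}^A$ by means of characteristic functions. This subset is closed for the product topology, hence compact. Given a chain $\calC$ of subsets of $\Lambda$, impose the following closed conditions on a point $(P_C)_{C \in \calC}$ of the compact space $(\Spec A)^{\calC}$:
\begin{itemize}
\item for each pair $C \subseteq C'$ in $\calC$, that $P_C \subseteq P_{C'}$;
\item for each $C \in \calC$ and $\alpha \in \Lambda$, that $g_\alpha \in P_C$ if and only if $\alpha \in C$.
\end{itemize}
Any finite number of these conditions involve only the indices in some finite nonempty set $F \subseteq \Lambda$. Since the sets $C \cap F$ form a chain, we can enumerate $F$ as $\alpha_1,\dots,\alpha_m$ so that each of them is an initial segment. With $P_0,\dots,P_m$ supplied by independence, the point given by $P_C := P_{\#(C \cap F)}$ satisfies the finitely many conditions in question. By compactness, some point satisfies all of the conditions, and then $C \mapsto P_C$ is increasing and injective.
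\end{proof}

\begin{lemma} \label{L:finite chain}
Let $\gamma_1,\dots,\gamma_{m+1}$ belong to the Jacobson radical of a ring $B$. Suppose that $\gamma_1$ is not nilpotent and that for $i=1,\dots,m$, every power of $\gamma_{i+1}$ divides $\gamma_i$. Then there are primes $P_0 \subseteq \cdots \subseteq P_m$ of $B$ such that $\gamma_i \in P_j$ if and only if $i \leq j$. In particular, none of them contains $\gamma_{m+1}$.
\end{lemma}
\begin{proof}
Choose a prime $Q$ not containing $\gamma_1$, a maximal ideal $\frakm \supseteq Q$, and a valuation ring dominating $(B/Q)_{\frakm}$. Let $w$ be the resulting additive valuation on $B$; it is nonnegative, and infinite exactly on $Q$. Each $\gamma_i$ lies in $\frakm$ and divides $\gamma_1$, so $0 < w(\gamma_i) < \infty$. Hence
\[
P_j := \{x \in B: w(x) \geq l\, w(\gamma_{j+1}) \text{ for all } l \in \NN\} \qquad (j = 0,\dots,m)
\]
is a prime ideal. The remaining assertions hold because $w(\gamma_i) \geq l\, w(\gamma_{i+1})$ for all $l \in \NN$.
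\end{proof}

\begin{remark}
The finite subsequences of an independent family are pseudo-regular sequences in the sense of Coquand--Lombardi \cite{coquand-lombardi}. We will apply Lemma~\ref{L:finite chain} to rings of sequences, where it amounts to separating primes by the growth rates of orders of vanishing. That device goes back to Henriksen's work on entire functions \cite{henriksen}, and versions of it appear in \cite{arnold, du, kang-park, toan-kang}.
\end{remark}

\section{Banach rings and their prime ideals}

\begin{defn}
A \emph{Banach ring} is a ring $A$ which is complete for a function $\abs{\bullet}: A \to [0,\infty)$ vanishing exactly at $0$ and satisfying
\[
\abs{x-y} \leq \abs{x} + \abs{y}, \qquad \abs{xy} \leq \abs{x}\abs{y}, \qquad \abs{1} \leq 1.
\]
We call $A$ \emph{Tate} if it has a topologically nilpotent unit. Let $\Spec^a A$ be the set of primes of $A$ which are not open, with the topology induced from $\Spec A$. An open prime is closed and contains every topologically nilpotent element; in particular, $\Spec^a A = \Spec A$ if $A$ is Tate.
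\end{defn}

\begin{example}
Real and complex Banach algebras are Tate Banach rings. So are complete Tate rings in the sense of Huber: given a ring of definition $A_0$ containing a topologically nilpotent unit $\varpi$ of $A$, take $\abs{x} := \inf\{2^{-n}: n \in \ZZ, x \in \varpi^n A_0\}$. A ring $A$ which is $I$-adically separated and complete is a Banach ring for $\abs{x} := \inf\{2^{-n}: n \geq 0, x \in I^n\}$, and in this case $\Spec^a A$ consists of the primes not containing $I$.
\end{example}

\begin{hypothesis}
For the rest of this section and all of the next, let $A$ be a Banach ring. For $x_1,\dots,x_r \in A$ and $M > 0$, put
\[
D_M(x_1,\dots,x_r) := \{a_1 x_1 + \cdots + a_r x_r: a_i \in A, \ \abs{a_i} \leq M\};
\]
for $r = 0$, this set is $\{0\}$.
\end{hypothesis}

A finitely generated ideal of $A$ need not be closed, but the following substitute suffices.

\begin{lemma} \label{L:square}
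If $w$ lies in the closure of $D_M(x_1,\dots,x_r)$, then $w^2 \in (x_1,\dots,x_r)$.
\end{lemma}
\begin{proof}
For each $n \in \NN$, write $w = \sum_i a_{n,i} x_i + \delta_n$ with $\abs{a_{n,i}} \leq M$ and $\abs{\delta_n} \leq 2^{-n}$. Expanding $w \delta_n$ by means of the $(n+1)$-st of these expressions and $w \delta_{n+1}$ by means of the $n$-th, we obtain
\[
w \delta_n - w \delta_{n+1} = \sum_{i=1}^r (a_{n+1,i} \delta_n - a_{n,i} \delta_{n+1}) x_i.
\]
The coefficient of $x_i$ has norm at most $2^{1-n} M$. We may thus sum over $n$ to get $w \delta_1 \in (x_1,\dots,x_r)$. Since $w - \delta_1$ lies in the same ideal, so does $w^2$.
\end{proof}

\begin{remark}
For an $f$-adically complete ring, Lemma~\ref{L:square} is a case of the known fact that $\bigcap_n f^n B$ has square zero in any derived $f$-complete ring $B$ \cite[More on Algebra]{stacks}. For principal ideals in adically complete domains, see also \cite[\S 4]{heitmann-ma}.
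\end{remark}

We next extract from a non-closed prime a series in which many powers of each term stay away from the bounded combinations of the earlier terms, by a margin much larger than the later terms.

\begin{lemma} \label{L:series}
Let $P$ be a prime of $A$ which is not closed. Then there exist $b_1, b_2, \ldots \in P$ and positive real numbers $\eta_1, \eta_2, \dots$ such that for all $n \in \NN$,
\begin{gather}
\abs{b_n} \leq 2^{-n}, \qquad \sum_{j > n} \abs{b_j} \leq 2^{-n} \eta_n, \label{eq:tail} \\
\dist\left(b_n^k, D_n(b_1,\dots,b_{n-1})\right) > \eta_n \qquad (k=1,\dots,n). \label{eq:far}
\end{gather}
\end{lemma}
\begin{proof}
Choose $f_1 \in \overline{P} \setminus P$. After subtracting an element of $P$, we may assume that $\abs{f_1} \leq 1/4$. Put $\eta_0 := 1$. Suppose that $b_1,\dots,b_{n-1}$ and $\eta_{n-1}$ have been chosen, and put
\[
f_n := f_1 - b_1 - \cdots - b_{n-1} \in \overline{P} \setminus P.
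\]
No power of $f_n$ lies in $(b_1,\dots,b_{n-1}) \subseteq P$, so by Lemma~\ref{L:square}, no power of $f_n$ lies in the closure of $D_n(b_1,\dots,b_{n-1})$. We can therefore choose $\eta_n \in (0, \eta_{n-1}]$ so that \eqref{eq:far} holds with $f_n$ in place of $b_n$. Since \eqref{eq:far} is an open condition on $b_n$ and $f_n \in \overline{P}$, there exists $b_n \in P$ satisfying both \eqref{eq:far} and $\abs{f_n - b_n} \leq 2^{-n-2} \eta_n$.

For all $j \in \NN$ we now have $\abs{f_j} \leq 2^{-j-1} \eta_{j-1}$, and hence $\abs{b_j} = \abs{f_j - f_{j+1}} \leq 2^{-j} \eta_{j-1}$. As the $\eta_j$ are nonincreasing, this gives \eqref{eq:tail}.
\end{proof}

\begin{theorem} \label{T:universal}
If some prime of $A$ is not closed, then the set of non-closed primes of $A$ is $\frakc$-universal. In particular, $\dim A \geq \ded \frakc > \frakc$.
\end{theorem}
\begin{proof}
Take $b_n, \eta_n$ as in Lemma~\ref{L:series}. For any function $e: \NN \to \NN$, the series $\sum_j b_j^{e(j)}$ converges, and by \eqref{eq:tail},
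\begin{equation} \label{eq:single term}
\dist\Bigl( \sum_{j} b_j^{e(j)} - b_n^{e(n)},\ D_1(b_1,\dots,b_{n-1}) \Bigr) \leq 2^{-n} \eta_n \qquad (n \in \NN).
\end{equation}
Let $\Lambda$ be the Cantor space $\{0,1\}^{\NN}$. There are countably many locally constant functions $\Lambda \to \NN$; list them as $h_1, h_2, \dots$ in such a way that each one occurs infinitely often. Put
\[
f := \sum_{n} b_n, \qquad g_\alpha := \sum_n b_n^{h_n(\alpha)} \quad (\alpha \in \Lambda), \qquad
A' := \bigl(A/(b_1,b_2,\dots)\bigr)[f^{-1}].
\]
The primes of $A'$ correspond to the primes of $A$ which contain every $b_n$ but not $f$, and no such prime is closed. By Lemma~\ref{L:compactness}, it is thus enough to prove that the images of the $g_\alpha$ in $A'$ are independent.

Let $\alpha_1,\dots,\alpha_m \in \Lambda$ be distinct. A locally constant function can take any prescribed values at these points, so for each $\nu \in \NN$ there is an integer $n(\nu) \geq \nu^{m+1}$ with
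\[
h_{n(\nu)}(\alpha_i) = \nu^{m+1-i} \qquad (i=1,\dots,m).
\]
Let $\ell^\infty(A)$ be the ring of bounded sequences $(x_\nu)_{\nu \in \NN}$ in $A$. Let $\frakn$ be the set of such sequences for which there exists $C > 0$ with
\begin{equation} \label{eq:null}
\dist\left(x_\nu, D_C(b_1,\dots,b_{n(\nu)-1})\right) \leq C\, 2^{-n(\nu)} \eta_{n(\nu)} \qquad \text{for all sufficiently large $\nu$}.
\end{equation}
Since $C$ is allowed to vary, $\frakn$ is an ideal; it contains all eventually zero sequences. Put $B := \ell^\infty(A)/\frakn$, and map $A$ to $B$ by forming constant sequences. For $i=1,\dots,m+1$, let $\gamma_i \in B$ be the class of the sequence
\[
\nu \mapsto (b_{n(\nu)})^{\nu^{m+1-i}}.
\]
These elements have the following properties.
\begin{itemize}
\item
By \eqref{eq:single term}, the map $A \to B$ carries $g_{\alpha_i}$ to $\gamma_i$ for $i \leq m$, and $f$ to $\gamma_{m+1}$. It kills each $b_j$, because $b_j \in D_1(b_1,\dots,b_{n(\nu)-1})$ for large $\nu$.
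\item
Each $\gamma_i$ lies in the Jacobson radical of $B$. Namely, any multiple of $\gamma_i$ is represented by a sequence $(x_\nu)$ tending to $0$, and for large $\nu$ the element $1 - x_\nu$ has an inverse of norm at most $2$.
\item
For $i \leq m$ and $l \in \NN$, the element $\gamma_{i+1}^l$ divides $\gamma_i$. A quotient is represented by any sequence whose $\nu$-th term is $(b_{n(\nu)})^{(\nu - l)\nu^{m-i}}$ for $\nu > l$.
\item
The element $\gamma_1$ is not nilpotent. Namely, fix $k \in \NN$ and $C>0$. For large $\nu$ we have $k \nu^m \leq n(\nu)$ and $C \leq n(\nu) \leq 2^{n(\nu)}$, so \eqref{eq:far} shows that $x_\nu = (b_{n(\nu)})^{k\nu^m}$ violates \eqref{eq:null}.
\end{itemize}
Apply Lemma~\ref{L:finite chain} and contract the resulting primes to $A$. We obtain primes $P_0 \subseteq \cdots \subseteq P_m$ which contain every $b_j$, do not contain $f$, and satisfy $g_{\alpha_i} \in P_j$ if and only if $i \leq j$. This proves the required independence.
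\end{proof}

\begin{remark}
The exponents $n \mapsto h_n(\alpha)$ form an independent family of functions of the kind introduced by Engelking--Kar\l owicz \cite{engelking-karlowicz}. A link between closedness and dimension is already visible in \cite{arnold}, where the infinite chain arises from an ideal $\frakb$ of $R$ such that $\frakb \llbracket X \rrbracket$, the closure of $\frakb R\llbracket X \rrbracket$, is not contained in the radical of $\frakb R \llbracket X \rrbracket$. For complex Banach algebras, large families of primes have been constructed under factorization hypotheses by Esterle \cite{esterle} and Dales--Feinstein--Pham \cite{dfp}.
\end{remark}

A Banach algebra over a nonarchimedean field is noetherian if and only if all of its ideals are closed \cite[\S 3.7.2]{bgr}. We now obtain the counterpart of this statement for prime ideals. The implication from (a) to (b) below is the usual category argument.

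\begin{theorem} \label{T:dichotomy}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every prime ideal of $A$ is closed.
\item[(b)] The space $\Spec^a A$ is noetherian.
\item[(c)] The set $\Spec^a A$ is not $\frakc$-universal.
\end{enumerate}
They hold whenever $\dim A \leq \frakc$, and whenever $A$ is a Jacobson ring.
\end{theorem}
\begin{proof}
Assume (a); then every radical ideal is closed. Let $Z_1 \supseteq Z_2 \supseteq \cdots$ be closed subsets of $\Spec^a A$, and let $J_n$ be the intersection of the primes in $Z_n$, so that $Z_n$ is the set of non-open primes containing $J_n$. The ideal $J := \bigcup_n J_n$ is radical, hence complete. By the Baire category theorem, some $J_n$ has nonempty interior in $J$, and so is a neighborhood of $0$ in $J$. Let $P \in Z_n$. As $P$ is not open, there exists $t \notin P$ with $\abs{t} < 1$. For any $u \in J$ we have $t^k u \in J_n \subseteq P$ for large $k$, and so $u \in P$. Hence $P$ belongs to every $Z_j$, which proves (b).

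Condition (b) excludes infinite strictly ascending sequences in $\Spec^a A$, so it implies (c). Since a non-closed prime is not open, (c) implies (a) by Theorem~\ref{T:universal}.

If $\dim A \leq \frakc$, then (c) holds by Remark~\ref{R:ded}. If $A$ is Jacobson, then (a) holds because maximal ideals are closed (the units form a neighborhood of $1$).
\end{proof}

\begin{example}
One cannot replace the norm by an arbitrary complete metric. The Fr\'echet algebra $\CC^{\NN}$ has dimension $0$, but any maximal ideal containing the finitely supported sequences is dense.
\end{example}

\section{Banach rings of small dimension}

The conditions of Theorem~\ref{T:dichotomy} imply uniform bounds on exponents. These will be the means of ruling them out for perfectoid rings.

\begin{defn}
Following \cite{arnold}, a ring is \emph{SFT} (of \emph{strong finite type}) if for every ideal $J$, there exist a finitely generated ideal $\fraka \subseteq J$ and an integer $k \in \NN$ such that $u^k \in \fraka$ for all $u \in J$. This property passes to quotients. It implies the ascending chain condition for radical ideals, as one sees by taking $J$ to be the union of a chain.
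\end{defn}

The next proof combines Lemma~\ref{L:square} with the category argument used by Grabiner for nil Banach algebras \cite{grabiner}.

\begin{lemma} \label{L:uniform exponent}
Suppose that every prime of $A$ is closed, and let $\fraka$ be a finitely generated ideal. Then there exist $k \in \NN$ and $\epsilon > 0$ such that $u^k \in \fraka$ for all $u \in \sqrt{\fraka}$ with $\abs{u} < \epsilon$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ generate $\fraka$. The complete space $\sqrt{\fraka}$ is the union of the closed sets
\[
E_{l,M} := \left\{u \in \sqrt{\fraka}: u^l \in \overline{D_M(x_1,\dots,x_r)}\right\} \qquad (l, M \in \NN),
\]
so some $E_{l,M}$ contains an open ball of $\sqrt{\fraka}$, say with center $u_0$ and radius $\epsilon$. For $u \in \sqrt{\fraka}$ with $\abs{u} < \epsilon$, Lemma~\ref{L:square} gives $u_0^{2l}, (u_0+u)^{2l} \in \fraka$. By the binomial theorem, $u^{4l} \in \fraka$.
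\end{proof}

\begin{cor} \label{C:tate}
If $A$ is Tate, then every prime of $A$ is closed if and only if $\Spec A$ is noetherian, if and only if $A$ is SFT. In particular, a Tate Banach ring of finite Krull dimension has all three properties.
\end{cor}
\begin{proof}
In view of Theorem~\ref{T:dichotomy}, we need only deduce the third property from the first two. Given an ideal $J$, the ascending chain condition for radical ideals provides a finitely generated ideal $\fraka \subseteq J$ with $J \subseteq \sqrt{\fraka}$. Take $k, \epsilon$ as in Lemma~\ref{L:uniform exponent}. Any $u \in J$ has a unit multiple of norm less than $\epsilon$, so $u^k \in \fraka$.
\end{proof}

\begin{cor} \label{C:gap}
If $A$ is Tate and has a countable dense subset, then either $\dim A \leq \aleph_0$ or $\dim A = \ded \frakc$.
\end{cor}
\begin{proof}
We have $\# A \leq \frakc$, so $\dim A = \ded \frakc$ if some prime is not closed. Suppose instead that all primes are closed, and let $\calC$ be a chain of primes. Since $\Spec A$ is noetherian, for each $P \in \calC$ other than the least member (if any), there is a largest $P' \in \calC$ strictly contained in $P$. From a countable base of the topology of $A$, choose a set $U_P$ which meets $P$ but not $P'$. Then $P$ is the least member of $\calC$ meeting $U_P$, so $P \mapsto U_P$ is injective and $\calC$ is countable.
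\end{proof}

\begin{cor} \label{C:power series}
For any ring $R$, either $\Spec R\llbracket X \rrbracket[X^{-1}]$ is $\frakc$-universal, or both $R$ and $R \llbracket X \rrbracket$ are SFT.
\end{cor}
\begin{proof}
Give $A := R \llbracket X \rrbracket$ the $X$-adic norm, and suppose that the first alternative fails, so that the conditions of Theorem~\ref{T:dichotomy} hold. Let $J$ be an ideal of $A$. By condition (b), there is a finitely generated ideal $\fraka \subseteq J$ such that every non-open prime containing $\fraka$ contains $J$; then $XJ \subseteq \sqrt{\fraka}$. By Lemma~\ref{L:uniform exponent}, there exist $k, N \in \NN$ such that
\begin{equation} \label{eq:power series}
X^{Nk} u^k \in \fraka \qquad (u \in J).
\end{equation}
First take $J = \frakb\llbracket X \rrbracket$ for an ideal $\frakb$ of $R$. For $u \in \frakb$, comparing coefficients of $X^{Nk}$ in \eqref{eq:power series} shows that $u^k$ lies in the ideal of $R$ generated by the coefficients in degrees at most $Nk$ of a finite set of generators of $\fraka$. These coefficients belong to $\frakb$, so $R$ is SFT.

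Now let $J$ be arbitrary. Since $A/(X) = R$ is SFT, there exist a finitely generated ideal $\fraka' \subseteq J$ and $l \in \NN$ with $u^l \in \fraka' + (X)$ for all $u \in J$. Then $u^{lNk} \in \fraka' + (X^{Nk})$, and \eqref{eq:power series} gives $u^{lNk + k} \in \fraka + \fraka'$.
\end{proof}

\begin{remark}
Corollary~\ref{C:power series} recovers the lower bounds on $\dim R \llbracket X \rrbracket$ from \cite{arnold, kang-park, toan-kang}. It replaces $2^{\aleph_1}$ by $\ded \frakc$, which is the exact dimension for every non-SFT ring $R$ with $\# R \leq \frakc$. It also adds to Arnold's theorem that a finite-dimensional power series ring is itself SFT.
\end{remark}

\begin{example}
A Banach domain of finite dimension need not be noetherian. Let $L/K$ be an extension of nonarchimedean fields of infinite degree, and let $A$ be the subring of the Tate algebra $L\langle T \rangle$ consisting of series with constant term in $K$. The nonzero primes of $A$ are $\frakm := T L\langle T \rangle$ and the contractions of the other maximal ideals of $L \langle T \rangle$, and all of them are maximal; so $\dim A = 1$. However, $\frakm/\frakm^2 \cong L$ is infinite-dimensional over $A/\frakm = K$.
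\end{example}

\section{Perfectoid rings and Witt vectors}

\begin{defn} \label{D:perfectoid}
Let $p$ be a prime number. Let $A$ be a complete Tate ring in the sense of Huber, with subring of power-bounded elements $A^\circ$. We say that $A$ is a \emph{perfectoid Tate ring} if $A^\circ$ is bounded and, for some topologically nilpotent unit $\varpi$ with $p \in \varpi^p A^\circ$, the $p$-th power map $A^\circ/(\varpi) \to A^\circ/(\varpi^p)$ is bijective. If moreover $A$ is a field whose topology comes from an absolute value, then $A$ is a \emph{perfectoid field}.

We use the following facts about tilting \cite[\S 6.2]{scholze-weinstein}. The multiplicative monoid
\[
A^\flat := \{(x_0, x_1, \dots): x_n \in A, \ x_{n+1}^p = x_n\}
\]
underlies a perfectoid Tate ring of characteristic $p$. Write $x^\sharp := x_0$. One can take $\varpi = (\varpi^\flat)^\sharp$ for a topologically nilpotent unit $\varpi^\flat$ of $A^\flat$, and then $x \mapsto x^\sharp$ induces an isomorphism $A^{\flat\circ}/(\varpi^\flat) \cong A^\circ/(\varpi)$.
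\end{defn}

We also need the following result \cite[Theorem~4.2]{kedlaya-fields}.

\begin{theorem}[Kedlaya] \label{T:kedlaya}
If the underlying ring of a perfectoid Tate ring $A$ is a field, then $A$ is a perfectoid field.
\end{theorem}

\begin{theorem} \label{T:perfectoid}
Let $A$ be a perfectoid Tate ring which is not a finite product of perfectoid fields. Then the set of non-closed primes of $A$ is $\frakc$-universal. In particular, $\dim A \geq \ded \frakc$, with equality if $\# A \leq \frakc$; the space $\Spec A$ is not noetherian; and $A$ is not Jacobson.
\end{theorem}
\begin{proof}
By Theorems~\ref{T:universal} and~\ref{T:dichotomy} and Corollary~\ref{C:tate}, it suffices to show that a perfectoid Tate ring $A$ which is SFT is a finite product of perfectoid fields. Since $\Spec A$ is noetherian, $A$ is a finite product of nonzero rings with no nontrivial idempotents. Each factor is again a perfectoid Tate ring and SFT, so we may assume that there is exactly one factor.

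Let $x = (x_0,x_1,\dots) \in A^\flat$. Applying the SFT property to the ideal $\bigcup_n x_n A$, we find $k, r$ such that $x_n^k \in x_r A$ for all $n$. For $n$ so large that $p^{n-r-1} \geq k$, this gives
\[
x_{r+1} = x_n^{p^{n-r-1}} \in x_r A \subseteq x_{r+1}^2 A.
\]
If we write $x_{r+1} = c x_{r+1}^2$, then $c x_{r+1}$ is an idempotent generating $x_{r+1} A$. Hence $x_{r+1}$ is a unit or zero. In the first case, every $x_n$ is a unit and so $x$ is a unit of $A^\flat$. In the second case, $x_n^k = 0$ for all $n$, and so $x = 0$. Thus $A^\flat$ is a field, and by Theorem~\ref{T:kedlaya} its topology comes from an absolute value.

Now let $a \in A$ be nonzero. Since $A^\circ$ is bounded, after multiplying $a$ by an integer power of $\varpi$ we may assume that $a \in A^\circ \setminus \varpi A^\circ$. Write $a = x^\sharp + \varpi b$ with $b \in A^\circ$ and $x \in A^{\flat \circ} \setminus \varpi^\flat A^{\flat\circ}$. Then $y := \varpi^\flat/x$ has absolute value less than $1$, so some power of $y^\sharp$ lies in $\varpi A^\circ$. It follows that $a = x^\sharp(1 + y^\sharp b)$ is a unit. Hence $A$ is a field, and we conclude by applying Theorem~\ref{T:kedlaya} once more.
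\end{proof}

\begin{remark}
Theorem~\ref{T:perfectoid} strengthens the result that a noetherian perfectoid Tate ring is a finite product of perfectoid fields \cite[Corollary~2.9.3]{kedlaya-aws}. It also gives a precise form to the expectation, stated in \cite[\S 1]{garzella}, that a perfectoid ring which ``looks at least two dimensional'' has uncountable dimension.

The theorem applies to integral perfectoid rings as well. Let $S$ be such a ring, complete with respect to a non-zero-divisor $\varpi$ with $p \in \varpi^p S$. Then $S[\varpi^{-1}]$ is a perfectoid Tate ring \cite[Lemma~3.21]{bms}, so $\dim S \geq \ded \frakc$ unless $S[\varpi^{-1}]$ is a finite product of fields.
\end{remark}

\begin{theorem} \label{T:witt}
Let $R$ be a perfect ring of characteristic $p$ which is not a finite product of fields. Then $\Spec W(R)[p^{-1}]$ is $\frakc$-universal. In particular, $\dim W(R) \geq \ded \frakc$, with equality if $\# R \leq \frakc$.
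\end{theorem}
\begin{proof}
Suppose that $\Spec W(R)[p^{-1}]$ is not $\frakc$-universal; then the conditions of Theorem~\ref{T:dichotomy} hold for $W(R)$ with the $p$-adic norm. Given $x \in R$, apply Lemma~\ref{L:uniform exponent} to the ideal generated by the Teichm\"uller lift $[x]$ and to the elements $p^N [x^{1/p^n}]$. We obtain $k, N \in \NN$ such that
\[
p^{Nk} [x^{k/p^n}] \in [x] W(R) \qquad (n \in \NN).
\]
Since $[x] \sum_i p^i [c_i] = \sum_i p^i [x c_i]$, the uniqueness of Teichm\"uller expansions gives $x^{k/p^n} \in xR$. Taking $n$ large, we get $x^{1/p} \in xR$ and hence $x \in x^2 R$. Thus every principal ideal of $R$ is generated by an idempotent.

On the other hand, $W(R)[p^{-1}]$ has noetherian spectrum and hence only finitely many idempotents. As $x \mapsto [x]$ is injective and multiplicative, the same is true of $R$. Therefore $R$ is a finite product of fields, a contradiction.
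\end{proof}

\begin{example}
The ring $\Ainf = W(\CC_p^{\flat\circ})$ and the perfectoid Tate algebras $\CC_p\langle T_1^{1/p^\infty},\dots,T_n^{1/p^\infty} \rangle$ for $n \geq 1$ have cardinality $\frakc$, so they all have dimension exactly $\ded \frakc$. This is strictly more than the lengths of the chains constructed in \cite{du, garzella}.
\end{example}

\section{Absolute integral closures}

The \emph{absolute integral closure} $R^+$ of a domain $R$ is its integral closure in an algebraic closure of $\Frac R$. We now turn to the following question from \cite{heitmann} (see also \cite[\S 5.3]{garzella}).

\begin{question}[Heitmann] \label{Q:heitmann}
For $R$ a complete noetherian local domain of mixed characteristic $(0,p)$, what is the Krull dimension of the $p$-adic completion of $R^+$?
\end{question}

If $\dim R = 1$, this completion is a valuation ring of rank one. In the remaining cases, we need no assumption on completeness or on the characteristic.

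\begin{hypothesis} \label{H:plus}
In this section, let $(R, \frakm)$ be a noetherian local domain of dimension $d \geq 2$ with fraction field $K$. Let $I \subseteq \frakm$ be a nonzero ideal, let $t \in I$ be nonzero, and put
\[
S := \varprojlim_n R^+/I^n R^+, \qquad \lambda := \max\{\#(R/\frakm), \aleph_0\}, \qquad \kappa := \lambda^{\aleph_0}.
\]
Since $R$ is infinite and embeds into $\prod_n R/\frakm^n$, we have $\lambda \leq \# R = \# R^+ \leq \kappa$. Consequently $\kappa = (\# R)^{\aleph_0}$ and $\# S \leq \kappa$.
\end{hypothesis}

\begin{defn} \label{D:point}
Extend $t$ to a system of parameters $t, x_2,\dots,x_d$ of $R$, and choose a prime $\frakp \supseteq (x_2,\dots,x_d)$ with $\dim R/\frakp = 1$. Then $t \notin \frakp$ and $\frakp \neq 0$. By the Krull--Akizuki theorem, any one-dimensional noetherian local domain is dominated by a discrete valuation ring with the same fraction field. Apply this to $R/\frakp$ and pass to a completed algebraic closure. We obtain a local homomorphism
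\[
\varphi: R \to V, \qquad \ker \varphi = \frakp,
\]
where $V$ is the valuation ring of an algebraically closed field which is complete for a real valuation $v$.
\end{defn}

The map $\varphi$ has many extensions to $S$, and we can vary them independently at $\lambda$ different elements.

\begin{lemma} \label{L:switches}
There exist elements $y_j \in R^+$ and nonzero elements $c_j \in V$, indexed by $j \in \lambda$, with the following property. For every subset $T \subseteq \lambda$, the map $\varphi$ extends to a continuous homomorphism $\psi_T: S \to V$ such that
\[
\psi_T(y_j) = \begin{cases} c_j & (j \in T) \\ 0 & (j \notin T). \end{cases}
\]
\end{lemma}
\begin{proof}
The minimal primes of $tR$ have height one, so none of them contains $\frakp$. By prime avoidance, we can choose $x \in \frakp$ such that no height one prime contains both $x$ and $t$. Consider the elements
\[
z = x + s t^n \in \frakm \setminus \frakp,
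\]
where $n \in \NN$ and $s$ runs through a set of representatives of $(R/\frakm)^\times$; there are $\lambda$ pairs $(s,n)$. For each pair, choose a height one prime $\frakq$ containing $z$. If $\frakq$ contained one of $x$ and $t$, it would contain both; so it contains neither. The difference of the elements $z$ attached to two distinct pairs is a unit times a power of $t$, so distinct pairs give distinct primes.

For each pair, choose also a discrete valuation ring $O$ of $K$ dominating $R_{\frakq}$, with normalized valuation $w$. Put $e := w(z) \geq 1$ and
\[
F(Y) := Y^{e+1} - z(Y - x) \in R[Y].
\]
For any root $y$ of $F$ and any extension of $w$, we have $w(y) > 0$, hence $w(y-x) = 0$, hence $w(y) = e/(e+1)$. It follows that $F$ is irreducible over every finite extension of $K$ to which $w$ extends with value group $\ZZ$. In particular, $F$ is irreducible over $K$. Since $F' \neq 0$, its discriminant $\Delta \in R$ is nonzero.

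Each $\Delta$ lies in only finitely many height one primes. By recursion on the ordinals $j < \lambda$, we may therefore select distinct pairs, with associated data $z_j, \frakq_j, O_j, w_j, e_j, F_j, \Delta_j$, so that
\begin{equation} \label{eq:unramified}
\Delta_i \notin \frakq_j \qquad (i < j);
\end{equation}
at each stage, fewer than $\lambda$ pairs are excluded. We claim that for $j_1 < \cdots < j_m$, the ring
\[
K[Y_{j_1},\dots,Y_{j_m}]/(F_{j_1}(Y_{j_1}),\dots,F_{j_m}(Y_{j_m}))
\]
is a field. By induction on $m$, we may assume that the ring $L$ formed from the first $m-1$ indices is a field. By \eqref{eq:unramified}, the same $m-1$ equations define a finite \'etale algebra over $O_{j_m}$, whose generic fiber is $L$. Hence $w_{j_m}$ extends to $L$ with value group $\ZZ$, so $F_{j_m}$ is irreducible over $L$. This proves the claim.

The ring $B := R[Y_j: j \in \lambda]/(F_j(Y_j): j \in \lambda)$ is integral over $R$ and free as an $R$-module, and by the claim $B \otimes_R K$ is a field. We may thus embed $B$ into $R^+$ over $R$; let $y_j$ be the image of $Y_j$. Since $\varphi(x) = 0$, the image of $F_j$ in $V[Y]$ is $Y(Y^{e_j} - \varphi(z_j))$. This polynomial has the root $0$, and because $\varphi(z_j) \neq 0$ it also has a nonzero root $c_j \in V$. Hence for each $T$, the prescribed values define a homomorphism $B \to V$ extending $\varphi$.

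Choose a prime of $R^+$ lying over the kernel of this homomorphism. As $\Frac V$ is algebraically closed, we obtain an extension $R^+ \to \Frac V$, whose image is integral over $V$ and so lies in $V$. Finally, $\varphi(I)V$ is a proper finitely generated ideal of $V$, so $V$ is complete with respect to it and the map extends continuously to $S$.
\end{proof}

\begin{theorem} \label{T:plus}
Under Hypothesis~\ref{H:plus}, the set $\Spec S[t^{-1}]$ is $\kappa$-universal, and
\[
\dim S = \dim S[t^{-1}] = \ded\left((\# R)^{\aleph_0}\right).
\]
If $R$ is complete, this cardinal equals $\ded(\# R)$.
\end{theorem}
\begin{proof}
The set of finite sequences of elements of $\lambda$ has cardinality $\lambda$, so we may use it to index the elements $y_j, c_j$ of Lemma~\ref{L:switches}. For $\alpha \in \lambda^{\NN}$, let $\alpha|n$ denote the first $n$ terms of $\alpha$, and put
\[
g_\alpha := \sum_{n=1}^\infty t^n y_{\alpha|n} \in S.
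\]
We will show that these $\kappa$ elements are independent in $S[t^{-1}]$.

Let $\alpha_1,\dots,\alpha_m$ be distinct, and choose $n_0 \in \NN$ so that the sequences $\alpha_i|n_0$ are distinct. For any $n_1,\dots,n_m \geq n_0$, the set $T := \{\alpha_1|n_1, \dots, \alpha_m|n_m\}$ contains exactly one initial segment of each $\alpha_i$, so
\[
\psi_T(g_{\alpha_i}) = \varphi(t)^{n_i} c_{\alpha_i|n_i}.
\]
The valuation of this element is finite and at least $n_i v(\varphi(t)) > 0$, and it does not depend on $n_{i'}$ for $i' \neq i$. Given $\nu \in \NN$, we may thus choose $n_m, n_{m-1},\dots,n_1$ in turn to obtain a homomorphism $\psi_\nu: S \to V$ with
\[
v(\psi_\nu(g_{\alpha_m})) \geq \nu\, v(\psi_\nu(t)), \qquad
v(\psi_\nu(g_{\alpha_i})) \geq \nu\, v(\psi_\nu(g_{\alpha_{i+1}})) \quad (i=1,\dots,m-1),
\]
where all of the valuations are positive and finite.

Together the $\psi_\nu$ define a homomorphism from $S$ to the quotient of $V^{\NN}$ by the ideal of eventually zero sequences. Let $\gamma_1,\dots,\gamma_m, \gamma_{m+1}$ be the images of $g_{\alpha_1},\dots,g_{\alpha_m}, t$. These are represented by sequences of nonzero elements of the maximal ideal of $V$, so they lie in the Jacobson radical and are not nilpotent. By the displayed inequalities, every power of $\gamma_{i+1}$ divides $\gamma_i$. Contracting the primes given by Lemma~\ref{L:finite chain}, we obtain primes $P_0 \subseteq \cdots \subseteq P_m$ of $S$, not containing $t$, such that $g_{\alpha_i} \in P_j$ if and only if $i \leq j$.

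By Lemma~\ref{L:compactness}, $\Spec S[t^{-1}]$ is $\kappa$-universal. Since $\# S \leq \kappa$, we conclude that
\[
\ded \kappa \leq \dim S[t^{-1}] \leq \dim S \leq \ded \kappa.
\]
If $R$ is complete, then the sums $\sum_n s_n t^n$, with each $s_n$ taken from a fixed set of representatives of $R/\frakm$, are pairwise distinct elements of $R$; hence $\# R = \kappa$.
\end{proof}

\begin{remark}
Taking $I = pR$ answers Question~\ref{Q:heitmann} and proves the conjecture of \cite[\S 5.3]{garzella} that the dimension is uncountable. The answer depends only on the cardinality of the residue field, and not on $\dim R$ once this is at least $2$. For instance, for $R = \ZZ_p\llbracket x_2,\dots,x_d \rrbracket$ it is $\ded \frakc$, which equals $2^{\frakc}$ under the continuum hypothesis or Martin's axiom (Remark~\ref{R:ded}).
\end{remark}

In the setting of Question~\ref{Q:heitmann}, the ring $S[p^{-1}]$ is a perfectoid Tate ring. By enlarging the residue field, we see that the lower bound in Theorem~\ref{T:perfectoid} can be strict for rings of cardinality greater than $\frakc$. This construction uses a large number of independent finite extensions, and we have not determined what happens in their absence.

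\begin{question}
Is the dimension of $K \langle T_1^{1/p^\infty},\dots,T_n^{1/p^\infty} \rangle$ equal to $\ded \frakc$ for every $n \geq 1$ and every perfectoid field $K$, regardless of the cardinality of $K$?
\end{question}

\end{document}
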